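\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\einf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathsf D}
\newcommand{\kk}{\mathbf k}
\allowdisplaybreaks

\begin{document}
\title{\bf\Large Global existence and convergence of the Langevin deformation on the $L^q$-Wasserstein space over compact Riemannian manifolds}
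\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first prove that the compressible $p$-Euler equation with damping on a closed Riemannian manifold of dimension at least two has a global weak solution obeying the exact dissipation law of the Hamiltonian, for every $1<p<\infty$ and every datum of finite energy. It is unique up to a time $T_*\in[0,\infty]$ and not beyond. After $T_*$ it can be chosen to be a Langevin deformation in a generalized sense. In particular it is then a curve in the tangent bundle of the $L^q$-Wasserstein space, where $\frac1p+\frac1q=1$. The same holds from time zero if an arbitrarily small initial gain of energy is allowed. We then prove that all these solutions converge to the $p$-Laplacian heat flow as the deformation parameter tends to zero, and to the $L^q$-geodesic flow, while the latter is regular, as it tends to infinity. We further show that the classical small-data theory known for $p=2$ fails for every $p\ne2$. For closed manifolds, this answers a question of Lei, Li and Wang.
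\end{abstract}

\section{Introduction}

Optimal transport turns several evolution equations into ordinary differential equations on a space of probability measures. The heat equation is the gradient flow of the Boltzmann entropy \cite{JKO,AGS}, and the continuity equation coupled with the Hamilton--Jacobi equation is the geodesic flow \cite{BB}. Both flows have a $W$-entropy formula of Perelman's type. S.~Li and X.-D.~Li \cite{LL1,LL2} joined them by a family of damped Newton equations, called the Langevin deformation. Lei, Li and Wang \cite{LLW} extended this family to the $L^q$-Wasserstein space $P_q(M)$.

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$. Integrals over $M$ are taken with respect to the volume measure normalized to have mass one. Let $1<p<\infty$, $q=\frac p{p-1}$, $c>0$ and $\kappa=c^{-p}$. The Langevin deformation is the system
\begin{equation}\label{Lan}
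\partial_t\rho+\dv(\rho|\nabla\phi|^{p-2}\nabla\phi)=0,\qquad
c^p\Big(\partial_t\phi+\frac1p|\nabla\phi|^p\Big)=-\phi-\log\rho-1 .
\end{equation}
Formally it is the $p$-Laplacian heat equation when $c=0$ and the geodesic flow on $P_q(M)$ when $c=\infty$. The field $u=\nabla\phi$ solves the compressible $p$-Euler equation with damping, whose conservative form is
\begin{equation}\label{Eul}
\partial_t\rho+\dv(\rho v)=0,\qquad
\partial_t(\rho u)+\dv(\rho\,u\otimes v)+\kappa\nabla\rho=-\kappa\rho u,\qquad v=|u|^{p-2}u .
\end{equation}
For a probability density $\rho$ and $U=(\rho,m)$ with $m=\rho u$, put
\[
K(U)=\frac1p\int_M|u|^p\rho,\qquad \Ent(\rho)=\int_M\rho\log\rho,\qquad H(U)=K(U)+\kappa\Ent(\rho).
\]
Thus $c^pH$ is the Hamiltonian of \cite[Theorem 6.1]{LLW}, and smooth solutions satisfy
\begin{equation}\label{law}
H(U_t)+p\kappa\int_0^tK(U_s)\,ds=H(U_0).
\end{equation}

When $p=2$, smooth solutions exist locally, they are global for small data, and their limits as $c\to0$ and $c\to\infty$ are known \cite{LL1,LL2}. When $p\neq2$, the interpolation has remained formal. Lei, Li and Wang \cite[Remark 5.5]{LLW} ask whether global well-posedness, regularity and convergence can be proved for \eqref{Eul} in this case. We shall see in Proposition \ref{classical} that the classical theory breaks down at the critical points of $\phi$. We therefore work with weak solutions.

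We call $U$ a \emph{state} if $H(U)<\infty$. Weak convergence of states means weak convergence in $L^1$. Strong convergence means convergence of $(\rho,\rho^{1/p}u)$ in $L^1\times L^p$.

\begin{definition}\label{def}
A weak solution is a weakly continuous curve of states $(U_t)_{t\ge0}$, with $H(U_t)$ locally bounded, which solves \eqref{Eul} in distributions. It is $\varepsilon$-admissible if the left side of \eqref{law} is at most $H(U_0)+\varepsilon$ for all $t$, and admissible if this holds with $\varepsilon=0$.

A weak solution is a generalized Langevin deformation on an open time interval if there are smooth functions $\phi_k$ such that $\mathcal N_t(U,\phi_k)\to0$ locally uniformly on that interval, where
\[
\mathcal N_t(U,\phi)=\int_M\Big(|\nabla\phi-u|^p+\Big|c^p\Big(\partial_t\phi+\frac1p|\nabla\phi|^p\Big)+\phi+\log\rho+1\Big|\Big)\rho .
\]
\end{definition}

For a generalized Langevin deformation, $v_t$ lies at every time in the tangent space of $P_q(M)$ at $\rho_t$, defined by completion as in \cite[Section 8.4]{AGS}. The Hamilton--Jacobi equation in \eqref{Lan} holds in the corresponding completed sense. Our first main theorem requires no smallness, no lower bound on the density and no curvature condition.

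\begin{theorem}\label{main}
Let $1<p<\infty$ and $c>0$, and let $U_0$ be any state. There is $T_*\in[0,\infty]$ such that the following hold for the Cauchy problem with datum $U_0$.
\begin{enumerate}
\item[(1)] There is a global admissible weak solution which is strongly continuous and satisfies \eqref{law} at every $t\ne T_*$, and which is a generalized Langevin deformation on $(T_*,\infty)$.
\item[(2)] All admissible weak solutions coincide up to time $T_*$. At each time $t>T_*$, the solutions described in (1) take infinitely many values.
\item[(3)] For every $\varepsilon>0$ there is a global, strongly continuous, $\varepsilon$-admissible weak solution which is a generalized Langevin deformation on $(0,\infty)$ and satisfies $\frac d{dt}H(U_t)=-p\kappa K(U_t)$ for all $t>\varepsilon$.
\end{enumerate}
\end{theorem}

Our second main result, Theorem \ref{limits}, says that these solutions do interpolate between the $p$-Laplacian heat flow and the geodesic flow. It is stated in Section 2.

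The proof of Theorem \ref{main} uses convex integration, which was brought to the Euler equations by De Lellis and Sz\'ekelyhidi \cite{DS}. The closest earlier results concern $p=2$ in flat space, with no potential structure. Chen, Vasseur and Yu \cite{CVY} obtained global admissible solutions of the isentropic equations for a dense set of data by mollifying and mixing subsolutions. Boutros and Markfelder \cite{BM} obtained the local energy inequality for a dense set of data. For the incompressible equations on the torus, admissible solutions for all data are constructed in \cite{Inc}; see also \cite{CZZ}. The convexity of the set of dissipative solutions, and the device of restarting them, are used in \cite{BFH,FJL}. Incompressible $p$-Euler equations were introduced in \cite{LiLiu}.

Three further difficulties arise here. First, subsolutions must be smoothed without changing their initial state, although there is neither translation invariance nor Galilean invariance. We correct the errors of a heat kernel mollification by nonnegative stresses carried by geodesics and by nonnegative sources and sinks of mass. Second, friction acts on the oscillations that we add. We pay for this loss by averaging over restart times. Third, these oscillations are not gradients. We open thin layers of near vacuum which move with the flow, and across which a potential can change at almost no cost. The potentials are sawtooth functions, as in Alberti's Lusin theorem for gradients \cite{Al}.

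The paper is organized as follows. Section 2 states the results on convergence and regularity. In Section 3 we construct subsolutions with a reserve of energy, and in Section 4 we smooth them. Theorem \ref{main} is proved in Section 5, and the results of Section 2 are proved in Section 6.

\section{Langevin deformation and its extremal cases}

By the \emph{$p$-heat flow} from $\rho_0$ we mean the weakly continuous distributional solution of
\begin{equation}\label{heat}
\partial_t\bar\rho=\dv\big(\bar\rho\,|\nabla\log\bar\rho|^{p-2}\nabla\log\bar\rho\big),\qquad
\Ent(\bar\rho_t)+\int_0^t\!\!\int_M\frac{|\nabla\bar\rho|^p}{\bar\rho^{\,p-1}}=\Ent(\rho_0).
\end{equation}
This is the equation studied by Kotschwar and Ni \cite{KN}. Its existence and uniqueness are recovered in the proof below. A \emph{regular geodesic flow} on $[0,T]$ is a pair $(\bar\rho,\bar u)$ such that $\bar v=|\bar u|^{p-2}\bar u$ is of class $C^1$ on $[0,T]\times M$ and
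\[
\partial_t\bar\rho+\dv(\bar\rho\bar v)=0,\qquad \partial_t\bar v+\nabla_{\bar v}\bar v=0 .
\]
For $\bar u=\nabla\phi$, this is the geodesic flow on $P_q(M)$ written in terms of its velocity.

\begin{theorem}\label{limits}
Let $1<p<\infty$ and let $U_0$ be a state. For each $c$, let $(\rho^c,u^c)$ be any $\varepsilon_c$-admissible weak solution with datum $U_0$.
\begin{enumerate}
\item[(1)] Let $c\to0$ and $\varepsilon_c\to0$, and let $\bar\rho$ be the $p$-heat flow from $\rho_0$. Then $\rho^c_t\to\bar\rho_t$ in $L^1$ and $\Ent(\rho^c_t)\to\Ent(\bar\rho_t)$, uniformly on bounded time intervals.
\item[(2)] Let $c\to\infty$ and $\varepsilon_c\to0$, and let $(\bar\rho,\bar u)$ be a regular geodesic flow on $[0,T]$ with datum $U_0$. Then
\[
\sup_{t\le T}\Big(W_q(\rho^c_t,\bar\rho_t)+\int_M|u^c_t-\bar u_t|^p\rho^c_t\Big)\to0 .
\]
\end{enumerate}
\end{theorem}

Part (1) requires neither well-prepared data nor any regularity of the limit. For $p=2$ and regular limits, see \cite{LT,LL2}. The next proposition explains why weak solutions are needed.

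\begin{proposition}\label{classical}
Let $\rho_0>0$ and $\phi_0$ be smooth. Consider solutions of \eqref{Lan} with $0<\rho\in C^1$ and $\phi\in C^2$ up to $t=0$.
\begin{enumerate}
\item[(1)] If $p<2$ and $\phi_0$ has a nondegenerate maximum, there is no such solution on any time interval.
\item[(2)] If $p>2$ and $\phi_0=-1-\log\rho_0$ is not constant, then $\osc\phi(t,\cdot)\ge\osc\phi_0$ as long as the solution exists. There is no global solution with $1/\rho$ and $|\nabla\phi|$ bounded.
\end{enumerate}
Both cases include data arbitrarily close to equilibrium in $C^\infty$.
\end{proposition}

\begin{remark}
We record the limits of Theorem \ref{main}. The time $T_*$ is finite as soon as one admissible solution loses more energy than friction accounts for, for instance through a shock. We do not otherwise determine it. We do not prove that gradient data remain gradients before $T_*$, and this is the reason for the $\varepsilon$ in part (3). The potentials $\phi_k$ are not claimed to converge, nor is $u$ claimed to be curl free in distributions. Admissibility refers to the total energy only.
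\end{remark}

\section{Subsolutions and the Hamiltonian}

In Sections 3--5, constants may depend on $M$, $p$ and $c$. On states, $K$ and $\Ent$ are nonnegative, convex and weakly lower semicontinuous. The functional $H$ is strictly convex, and its sublevel sets are equi-integrable.

\begin{lemma}\label{RR}
If $U_i\to U$ weakly and $H(U_i)\to H(U)<\infty$, then $U_i\to U$ strongly.
\end{lemma}

\begin{proof}
By lower semicontinuity, $K$ and $\Ent$ converge separately. Weak convergence in $L^1$ together with convergence of a strictly convex integral implies strong convergence \cite{Vi}, so $\rho_i\to\rho$ in $L^1$. Any weak limit $z$ of $\rho_i^{1/p}u_i$ in $L^p$ satisfies $\rho^{1/q}z=m$ and $\|z\|_p^p\le pK(U)$. Hence $z=\rho^{1/p}u$. The norms converge, so the convergence in $L^p$ is strong.
\end{proof}

Let $\mathbb V$ be the space of quadruples $Z=(\rho,j,m,S)\in\R\times\R^n\times\R^n\times\mathrm{Sym}_n$. When $p=2$ we include the condition $j=m$ in the definition of $\mathbb V$. Set
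\[
\kk(u)=(1,v,u,u\otimes v+\kappa g),\qquad O=(1,0,0,(1+\kappa)g),\qquad \gamma=\max\{p,q\}.
\]
Let $\C\subset\mathbb V$ be the closed convex cone generated by the points $\kk(u)$. It is $O(n)$-invariant, so it defines a cone over each point of $M$. Put
\[
\LL Z=(\partial_t\rho+\dv j,\ \partial_tm+\kappa m+\dv S),\qquad
\D(Z)=\tr S-n\kappa\rho-\frac{|m|^p}{\rho^{p-1}} .
\]
Equation \eqref{Eul} says that $\LL(\rho\kk(u))=0$. The function
\[
\mathsf b(u,\bar u)=\tfrac1p|u|^p-\langle u,\bar v\rangle+\tfrac1q|\bar v|^q
\]
is comparable to $(|u|+|\bar u|)^{p-2}|u-\bar u|^2$. Consequently, for every $\epsilon>0$,
\begin{equation}\label{elem}
\begin{gathered}
|u-\bar u|\,|v-\bar v|\le C\,\mathsf b(u,\bar u),\\
|u-\bar u|^p+|\kk(u)-\kk(\bar u)|\le\epsilon(1+|\bar u|^p)+C_\epsilon\mathsf b(u,\bar u).
\end{gathered}
\end{equation}

\begin{lemma}\label{cone}
(a) On $\C$ we have $S\ge\kappa\rho g$, $|m|\le\rho^{1/q}R^{1/p}$ and $|j|\le\rho^{1/p}R^{1/q}$, where $R=\tr S-n\kappa\rho$. The points of $\C$ with $\rho=0$ are exactly the points $(0,0,0,S)$ with $S\ge0$.

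(b) $O$ is an interior point of $\C$. There is $C$ such that $(\sigma,w,w,S)\in\C$ whenever $\sigma\geq0$ and $S\ge C(\sigma+|w|^\gamma\sigma^{1-\gamma})g$.

(c) On $\C$ we have $\D\ge0$ and $|Z-\rho\kk(m/\rho)|\le\epsilon\tr S+C_\epsilon\D(Z)$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Part (a) follows from H\"older's inequality and from $s^{-p}\kk(su)\to(0,0,0,u\otimes v)$ as $s\to\infty$.

For (b), use $S'=S-\kappa\rho g$ as the last coordinate. The components $1,v,u,u\otimes v$ are homogeneous of degrees $0,p-1,1,p$, which are distinct if $p\ne2$. Hence the points $\kk(u)$ span $\mathbb V$ for every $p$. Their Gaussian average is therefore interior, and it has the form $(1,0,0,\lambda g)$ with $\lambda>0$. The maps $(\rho,j,m,S')\mapsto(\rho,s^{p-1}j,sm,s^pS')$ preserve $\C$, so $O$ is interior. Applying them to a neighbourhood of $O$, with $s^p=C(1+|w|^\gamma)$, gives the second claim for $\sigma=1$. Homogeneity gives the general case.

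For (c), if $Z=\sum a_i\kk(u_i)$ with $a_i\ge0$, then $\D(Z)=p\sum a_i\mathsf b(u_i,m/\rho)$, and \eqref{elem} applies. The case $\rho>0$ follows by continuity, and the case $\rho=0$ follows from (a).
\end{proof}

\begin{definition}
A subsolution is a distributional solution $Z=(\rho,j,m,S)$ of $\LL Z=0$ with the following properties. The curve $U_t=(\rho_t,m_t)$, $t\ge0$, is a weakly continuous curve of states, $j$ is a measurable field, and $S_t$ is a measurable family of symmetric tensor valued measures. The absolutely continuous part of $Z$ lies in $\C$ almost everywhere, and the singular part of $S$ is nonnegative; we write $Z\in\C$. Finally,
\[
\E(Z_t)=\frac1p\big(\tr S_t(M)-n\kappa\big)+\kappa\Ent(\rho_t)
\]
is essentially bounded on bounded time intervals. A subsolution is strict if, on $(0,\infty)\times M$, it is smooth and takes values in the interior of $\C$.
\end{definition}

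The functional $\E$ is convex. By Lemma \ref{cone}, $\E(Z_t)\ge H(U_t)$, with equality if and only if $Z_t=\rho_t\kk(u_t)$. Two subsolutions can be concatenated at any time at which their states agree. Let $\mathcal A(U_0)$ be the set of subsolutions starting from $U_0$ such that
\[
\E(Z_t)\le B_Z(t):=H(U_0)-p\kappa\int_0^tK(U_s)\,ds\qquad\text{for a.e. }t.
\]
This set is closed under countable convex combinations, and it contains all admissible weak solutions.

\begin{lemma}
$\mathcal A(U_0)$ is not empty.
\end{lemma}

\begin{proof}
We use the Galerkin method in entropy variables, as in \cite{HFM}. Take increasing finite dimensional spaces of smooth pairs $w=(\psi,v)$, with union dense in $C^1$, and let $\Pi_N$ be the $L^2$ projections onto them. To $w$ we associate
\[
u=|v|^{q-2}v,\qquad \rho=\exp\big(\kappa^{-1}(\psi+|v|^q/q)-1\big),\qquad U=(\rho,\rho u).
\]
On the $N$th space, $\Phi(w)=\kappa\int_M\rho+\frac1{2N}\|w\|_2^2$ is $C^1$ and strongly convex. Hence $z=\nabla\Phi(w)=\Pi_NU+w/N$ has a Lipschitz inverse $w=\nabla\Phi^*(z)$. A direct computation gives $\Phi^*(z)=H(U)+\frac1{2N}\|w\|_2^2$, and Young's inequality gives $\Phi^*(\Pi_NU_0)\le H(U_0)$.

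By Peano's theorem we can solve
\[
\frac d{dt}\langle z,(\psi',v')\rangle=\int_M\rho\big(\langle v,\nabla\psi'\rangle+\langle u,\nabla_vv'\rangle+\kappa\dv v'-\kappa\langle u,v'\rangle\big),\qquad z(0)=\Pi_NU_0,
\]
for all $(\psi',v')$ in the $N$th space. For $(\psi',v')=w$, the first three terms add up to $\kappa\dv(\rho v)$. Thus $\frac d{dt}\Phi^*(z)=-p\kappa K(U)$. It follows that the solution is global, that $H(U)$ is bounded uniformly in $N$ and $t$, and that $w/N\to0$ in $L^2$.

The fields $\rho\kk(u)$ are bounded in $L^\infty_tL^1_x$, and their first three components are equi-integrable by Lemma \ref{cone}(a). The pairing of $z$ with a fixed test pair is equi-Lipschitz in time. Along a subsequence, $U_t$ therefore converges weakly for every $t$, and $\rho\kk(u)$ converges weakly as a measure. The linear equations, the convex constraint and the convex energy inequality pass to the limit.
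\end{proof}

Given a continuous function $\vartheta$ on $[0,\infty)$, define the \emph{target energy} $\Theta_\rho$ and the \emph{reserve} $y_Z$ by
\[
\Theta_\rho(t)=e^{-p\kappa t}\Big(\vartheta(t)+p\kappa^2\int_0^te^{p\kappa s}\Ent(\rho_s)\,ds\Big),\qquad
y_Z(t)=e^{p\kappa t}\big(\Theta_\rho(t)-\E(Z_t)\big).
\]
If $\vartheta$ is Lipschitz and $H(U_t)=\Theta_\rho(t)$ almost everywhere, then
\begin{equation}\label{target}
\Theta_\rho'=-p\kappa K(U_t)+e^{-p\kappa t}\vartheta' .
\end{equation}
For $\vartheta\equiv H(U_0)$ this is the law \eqref{law}.

\begin{proposition}\label{reserve}
Let $\vartheta\equiv H(U_0)$. There is $T_*\in[0,\infty]$ with the following properties.

(a) All elements of $\mathcal A(U_0)$ have the same states up to time $T_*$. On $[0,T_*)$ they are weak solutions, and $H(U_t)=\Theta_\rho(t)$.

(b) Some subsolution agrees with them up to time $T_*$ and satisfies $y_Z\ge0$ a.e.\ and $\einf_{t>s}y_Z(t)>0$ for every $s>T_*$.
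\end{proposition}

\begin{proof}
For $Z\in\mathcal A(U_0)$ put $a_Z(t)=B_Z(t)-\E(Z_t)$ and $d_Z(t)=B_Z(t)-H(U_t)$. Both are concave in $Z$, and $d_Z\ge a_Z\ge0$ almost everywhere. The function $d_Z$ is upper semicontinuous, hence nonnegative everywhere. Let $d(t)=\sup_Zd_Z(t)\le H(U_0)$.

If we follow $Z$ up to time $s$ and continue with an element of $\mathcal A(U_s)$, we obtain $Z'\in\mathcal A(U_0)$ with
\begin{equation}\label{restart}
a_{Z'}\ge d_Z(s)\quad\text{a.e. on }(s,\infty).
\end{equation}
Thus $d$ is nondecreasing. Define $T_*=\inf\{t:d(t)>0\}$ and $F(t)=\int_0^td$. Since $(B_Z-\Theta_\rho)'=-p\kappa(B_Z-\Theta_\rho)+p\kappa d_Z$, we have
\begin{equation}\label{loss}
0\le B_Z-\Theta_\rho\le p\kappa F .
\end{equation}
For $t<T_*$ all the functions $d_Z$ vanish. Applying this to midpoints and using the strict convexity of $H$, we see that $U_t$ does not depend on $Z$. Weak continuity extends this to $t=T_*$. The rest of (a) follows from $a_Z=d_Z=0$ and \eqref{loss}. If $T_*=\infty$, then (b) follows too.

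Suppose that $T_*<\infty$, and let $T=1/(8p\kappa)$. Put $s_0=T_*+T$ and define $s_i\downarrow T_*$ by $F(s_i)=2^{-i}F(s_0)$. By \eqref{restart} there are $Z^i\in\mathcal A(U_0)$ with $a_{Z^i}\ge d(s_i)/2$ after time $s_i$. Let
\[
Z=\sum_{i\ge0}\frac{s_i-s_{i+1}}T\,Z^i .
\]
For a.e.\ $t\in(s_i,s_{i-1})$, the monotonicity of $d$ gives
\[
a_Z(t)\ge\sum_{l\ge i}\frac{s_l-s_{l+1}}{2T}\,d(s_l)\ge\frac{F(s_i)}{2T}\ge\frac{F(t)}{4T}=2p\kappa F(t).
\]
By \eqref{loss}, $\Theta_\rho-\E(Z)\ge p\kappa F$ a.e.\ on $[0,s_0]$. Lower semicontinuity gives $\mu:=\Theta_\rho(s_0)-H(U_{s_0})>0$.

Now repeat the construction from the state $U_{s_0}$, and so on. Each round lasts at least time $T$ and has a nonnegative reserve with respect to its own initial energy. The target energy started from $H(U_{s_0})$ at time $s_0$ equals $\Theta_\rho-\mu e^{-p\kappa(t-s_0)}$. Each later restart again lowers the target by a nonnegative amount. Hence $y_Z\ge\mu e^{p\kappa s_0}$ after time $s_0$.
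\end{proof}

\section{Smoothing of subsolutions over Riemannian manifolds}

In this section we prove the following result. Write $I_k=[2^k,2^{k+1}]$ for $k\in\mathbb Z$.

\begin{proposition}\label{smooth}
Let $Z$ be a subsolution with $\E(Z_t)\le E(t)$ a.e., where $E$ is continuous on $[0,\infty)$. Given numbers $\epsilon_k>0$, there is a strict subsolution $\hat Z$ with the same initial state such that, for all $k$,
\begin{equation}\label{close}
\E(\hat Z_t)\le E(t)+\epsilon_k\ \text{ on }I_k,\qquad \|\hat\rho-\rho\|_{L^1(I_k\times M)}\le\epsilon_k .
\end{equation}
\end{proposition}

We first recall some standard facts. Let $\Pi$ be the $L^2$ projection onto the finite dimensional space of Killing fields. It annihilates gradients and divergences of symmetric tensors. In particular, $\Pi m_t=e^{-\kappa t}\Pi m_0$ for every subsolution. Let $\nabla^{\rm s}$ be the symmetrized covariant derivative. The operator $\dv\nabla^{\rm s}$ is elliptic and self-adjoint, and its kernel consists of the Killing fields. Hence
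\[
\mathcal Rf=\nabla^{\rm s}(\dv\nabla^{\rm s})^{-1}(f-\Pi f)
\]
satisfies $\dv\mathcal Rf=f-\Pi f$, and $\mathcal R$ is compact from $L^a$ to $C^0$ for $a>n$. We always subtract the mean before applying $\Delta^{-1}$.

Let $P_s$ be the heat semigroup of the connection Laplacian on tensors. It averages parallel transports along Brownian paths. Hence it preserves the condition $Z\in\C$, fixes $O$, and does not increase $\E$. For bounded $s$ and tensor valued measures $T$,
\begin{equation}\label{smoothing}
\|P_sT\|_{W^{1,a}}\le Cs^{-\frac12-\frac n2(1-\frac1a)}|T|(M).
\end{equation}
The scalar heat kernel $h_s$ has two-sided Gaussian bounds and satisfies $|\nabla^i\log h_s|\le C(s^{-1/2}+d(x,y)/s)^i$ for $i=1,2$ and $s\le1$; see \cite{LY} and \cite[Chapter 5]{Hsu}. Thus there is $C_0$ such that, for $0<\tau\le1$ and $h=h_{\tau^2}$,
\begin{equation}\label{kernel}
h\ge e^{-C_0/\tau^2},\qquad h+\tau^2|\Delta h|+|\tau\nabla\log h|^\gamma h\le Ch_{C_0\tau^2}.
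\end{equation}

\subsection{Forces and pressures}

\begin{lemma}\label{strut}
To each vector field $f\in L^1$ with $\Pi f=0$ one can associate a symmetric tensor $\mathcal Sf\ge0$ such that $\dv\mathcal Sf=f$ and $\|\mathcal Sf\|_1\le C(1+\|f\|_1)$. The map $\mathcal S$ is continuous in $L^1$ and takes smooth families to smooth families.
\end{lemma}

\begin{proof}
On the unit tangent bundle let $a(y,\xi)=n\big(\sqrt{1+|f(y)|^2}+\langle f(y),\xi\rangle\big)\ge0$. With the normalized measure on spheres, $\int a(y,\xi)\xi\,d\xi=f(y)$. Let $G_s$ be the geodesic flow. Let $\chi\ge0$ be smooth, equal to $1$ near $0$, and supported below the injectivity radius. Put
\[
\Sigma(x)=\int_0^\infty\!\!\int_{|\xi|=1}\chi(s)\,a(G_{-s}(x,\xi))\,\xi\otimes\xi\,d\xi\,ds\ge0 .
\]
Write $x_s=\exp_y(s\xi)$. Since $G_s$ preserves the Liouville measure, $\|\Sigma\|_1\le C(1+\|f\|_1)$, and for every smooth field $X$,
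\begin{align*}
\int_M\langle\Sigma,\nabla X\rangle&=\iiint a(y,\xi)\chi(s)\frac d{ds}\langle X(x_s),\dot x_s\rangle\,ds\,d\xi\,dy\\
&=-\int_M\langle f,X\rangle-\iiint a(y,\xi)\chi'(s)\langle X(x_s),\dot x_s\rangle\,ds\,d\xi\,dy .
\end{align*}
In polar coordinates about $y$, the last term is bounded by $C(1+\|f\|_1)\|X\|_1$. So $\dv\Sigma=f+f'$, where $\|f'\|_\infty\le C(1+\|f\|_1)$ and $\Pi f'=0$. Take $\mathcal Sf=\Sigma-\mathcal Rf'+C\big(\int_M\sqrt{1+|f|^2}\big)g$ with $C$ large.
\end{proof}

Let $\Psi(z)=|z|\log(e+|z|)$. A function $r$ on $\R\times M$ is called \emph{$L$-tame} if, for every $t$,
\[
\int_M\Psi(r_t)\le L,\qquad \int_{-1}^1\big\|(|r_{t-\tau}|-|\tau|^{-1/2})_+\big\|_1\frac{d\tau}{|\tau|}\le L .
\]
This condition is convex, and it is preserved when $|r|$ is decreased. If $\sup_t\|r_t\|_a\le1$ for some $a>1$, then $r$ is $C_a$-tame. An entropy bound alone does not imply tameness, but it does so on a large set of times. The proof follows the maximum principle of potential theory.

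\begin{lemma}\label{times}
Let $I$ be a compact interval and suppose that $\int_I\int_M(\Psi(r)+|f|)\le L|I|$. There is $J\subset I$ with $|J|>|I|/2$ such that $\|f_t\|_1\le30L$ on $J$, and $1_{J'}r$ is $60L$-tame for every compact $J'\subset J$. If $r$ and $f$ are continuous, then $J$ is relatively open.
\end{lemma}

\begin{proof}
Let $\Omega_s(\tau)=\int_\tau^2\lambda^{-2}\|(|r_s|-\lambda^{-1/2})_+\|_1\,d\lambda$ for $\tau\le2$, and $\Omega_s(\tau)=0$ for $\tau>2$. This function is nonincreasing, and
\[
\tau^{-1}\|(|r_s|-\tau^{-1/2})_+\|_1\le2\Omega_s(\tau)\quad(\tau\le1),\qquad
\int_0^\infty\Omega_s\le\int_M|r_s|\log_+(2r_s^2)\le3\int_M\Psi(r_s).
\]
Hence $\Phi(t)=\int_I\Omega_s(|t-s|/2)\,ds$ has integral at most $12L|I|$. Let $J$ be the set of $t\in I$ at which $\Phi(t)+\int_M(\Psi(r_t)+|f_t|)<30L$. Chebyshev's inequality gives $|J|>|I|/2$. For continuous data, the defining function is continuous.

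Given $t\in\R$, let $t'$ be a nearest point of $J'$. Then $|t'-s|\le2|t-s|$ for all $s\in J'$. Therefore $\int_{J'}\Omega_s(|t-s|)\,ds\le\Phi(t')<30L$.
\end{proof}

For $r\ge0$ put $(\mathsf Ar)_t=\int_{-1}^1P_{C_0\tau^2}r_{t-\tau}\,d\tau$.

\begin{lemma}\label{major}
If $r\ge0$ is $L$-tame, there is a tensor $\Sigma\ge(1+\mathsf Ar)g$ with $\dv\Sigma=0$ and $\sup_t\|\Sigma_t\|_1\le C(1+L)$. It is smooth if $r$ is smooth with compact support.
\end{lemma}

\begin{proof}
Choose a smooth function $F$ with $(z-1)_+\le F(z)\le z_+$, and put
\[
\pi_t=7+\int_{-1}^1P_{C_0\tau^2}F(r_{t-\tau}-|\tau|^{-1/2})\,d\tau .
\]
Then $\pi\ge1+\mathsf Ar$. By \eqref{smoothing} with $a=1$, $\|\pi_t\|_{W^{1,1}}\le C(1+L)$. Take $\Sigma=\pi g+\mathcal S(-\nabla\pi)$.
\end{proof}

\subsection{Sources and sinks}

Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $[0,\ell)$ with $\ell\le1$. The kernels
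\[
k_\tau=\zeta h_{\tau^2}+1-\zeta,\qquad l_\tau=2\tau\zeta h_{\tau^2}+\zeta'\Delta^{-1}h_{\tau^2}
\]
satisfy $\partial_\tau k_\tau=\Delta l_\tau$. We use the same letters for the associated operators. For a tame $r\ge0$ with compact support, define
\begin{gather*}
\sigma^\pm_t=\int_0^\infty k_\tau r_{t\mp\tau}\,d\tau,\qquad
\psi^\pm_t=\pm\int_0^\infty l_\tau r_{t\mp\tau}\,d\tau,\\
W^\pm[r]=\big(\sigma^\pm,\,-\nabla\psi^\pm,\,-\nabla\psi^\pm,\,(\partial_t+\kappa)\psi^\pm g\big).
\end{gather*}
Integration by parts in $\tau$ gives
\begin{equation}\label{source}
\LL W^\pm[r]=(\pm r,0),\qquad \partial_t\psi^\pm_t=\int_0^\infty(\partial_\tau l_\tau)r_{t\mp\tau}\,d\tau .
\end{equation}
We have $|l_\tau|+|\partial_\tau l_\tau|+|\nabla l_\tau|^\gamma k_\tau^{1-\gamma}\le C_\zeta h_{C_0\tau^2}$ for $\tau\le1$. Near $\tau=0$ this is \eqref{kernel}, and elsewhere it follows by compactness. H\"older's inequality now gives
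\begin{equation}\label{dom}
\sigma^\pm+|(\partial_t+\kappa)\psi^\pm|+|\nabla\psi^\pm|^\gamma(\sigma^\pm)^{1-\gamma}\le C_\zeta\big(\mathsf Ar+\|r\|_{L^1(\R\times M)}\big).
\end{equation}
By Jensen's inequality, $\int_M\Psi(\sigma^\pm_t)$ is bounded in terms of $\|r\|_{L^1}$ and the tameness constant. The field $W^+[r]$ vanishes before the support of $r$. From time $\ell$ after that support, it equals $(\|r\|_{L^1},0,0,0)$. The same holds for $W^-[r]$ with time reversed.

Let $\mathcal B$ be the set of fields $W$ on $M$ such that $O+W\in\C$, the density of $O+W$ has mass one, and $\E(O+W)\le\E(O)+1$. It is convex, and it contains $(0,Y,Y,0)$ when $\|Y\|_\infty$ is small.

\begin{lemma}\label{correct}
Let $I\subset\operatorname{int}I'$ be compact intervals. Let $(r,f)$ be smooth and supported in $I\times M$. Suppose that $r$ is $L$-tame, $\int_Mr_t=0$, $\Pi f_t=0$ and $\|f_t\|_1\le L$. Then there is a smooth $W$, supported in $I'\times M$, with $\LL W=(r,f)$ and $W_t\in C\mathcal B$ for all $t$. Here $C$ depends on $I,I',L$, but not on $(r,f)$.
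\end{lemma}

\begin{proof}
Choose time cutoffs $\chi_1,\chi_2$ supported in $I'$, and a number $\ell$, such that $\chi_1=1$ on $I$ and $\chi_2=1$ on the $\ell$-neighbourhood of the support of $\chi_1$. The functions $r^+=\chi_1\sqrt{1+r^2}$ and $r^-=r^+-r$ are smooth and nonnegative, and they have the same mass at each time. Let $\theta$ be their common space-time integral. The function $(r^++r^-)/5\le\frac25+\frac35|r|$ is tame by convexity. Let $\Sigma$ be the tensor given for it by Lemma \ref{major}, and set
\[
W=W^+[r^+]+W^-[r^-]-(\theta,0,0,0)+\chi_2\,(0,0,0,C_1\Sigma+\mathcal Sf).
\]
This field is supported in $I'$, its density has mean zero, and $\LL W=(r,f)$. For $C_1$ large, \eqref{dom} and Lemma \ref{cone}(b) give $\theta O+W\in\C$. The number $\theta$, the $L^1$ norm of the stress of $W_t$, and the integral of $\Psi$ of its density are all bounded in terms of $I,I',L$. The claim follows from the convexity of $\E$.
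\end{proof}

\subsection{Proof of Proposition \ref{smooth}}

We may assume that $\epsilon_k\le1$. Each parameter below is subject to finitely many smallness conditions. We also require $c_k$, $\delta_k$ and $\eta_k'$ to tend to zero as $k\to-\infty$.

\medskip\noindent\emph{Step 1: moving away from the boundary of $\C$.} For $A$ large, $O'_t=(1,\Pi m_t,\Pi m_t,Ag)$ is a subsolution with $O'-\frac12O\in\C$. We claim that, during any interval $I=(t_0,t_0+2\ell)$ with $\ell\le\frac12$, one can pass from $Z$ to $(1-\theta_0)Z+\theta_0O'$ along a subsolution, for some $\theta_0>0$.

By Lemma \ref{times}, there is a compact set $J\subset(t_0,t_0+\ell)$ of positive measure such that $1_J\rho$ is tame. Let $s_0$ be a density point of $J$, and put
\[
\theta(t)=\int_{J\cap(s_0,t)}e^{-A_1/(s-s_0)^2}ds,\qquad r=\theta'\rho .
\]
Let $\sigma$ be the density of $W^+[r]$, and let $\Sigma$ be given by Lemma \ref{major} for $r$. For $t\in I$ define
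\[
Z'=(1-\theta)Z+W^+[r]+\big(0,\ \theta\Pi m,\ \theta\Pi m,\ \mathcal S(\theta'(m-\Pi m))+C_1\Sigma\big).
\]
By \eqref{source} and $(\partial_t+\kappa)\Pi m=0$, we have $\LL Z'=0$. The energy of $Z'$ is bounded, and its states at the ends of $I$ are the required ones, with $\theta_0=\theta(t_0+\ell)$.

By \eqref{dom} and Lemma \ref{cone}(b), $Z'\in\C$ for large $C_1$ provided that $\theta^\gamma\le C\sigma^{\gamma-1}$. To check this, fix $\nu\in(0,\frac12)$ with $\gamma-1<\gamma(1-2\nu)^2$. For small $\tau=t-s_0>0$, the set $J\cap[t-2\nu\tau,t-\nu\tau]$ has measure at least $\nu\tau/2$. Hence \eqref{kernel} gives
\[
\sigma_t\ge\frac{\nu\tau}2\exp\Big(-\frac{A_1}{(1-2\nu)^2\tau^2}-\frac{C_0}{\nu^2\tau^2}\Big),\qquad\text{while}\qquad\theta(t)\le e^{-A_1/\tau^2}.
\]
The required bound follows when $A_1$ is large. For $\tau$ away from zero, $\sigma$ is bounded below. This proves the claim.

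Reversing time and using $W^-$, we can also pass back to $Z$. Taking a convex combination with $Z$ decreases $\theta_0$, so the two values of $\theta_0$ can be matched. We switch on inside $I_{k-1}$ and off inside $I_{k+1}$, and call the result $Z^{(k)}$. For small $c_k>0$, the locally finite sum $Z^0=Z+\sum_kc_k(Z^{(k)}-Z)$ is a subsolution starting from $U_0$. On a neighbourhood of each $I_k$ it satisfies \eqref{close} with $\epsilon_k/3$, and
\begin{equation}\label{margin}
Z^0-\beta_kO\in\C\qquad\text{for some }\beta_k\in(0,1).
\end{equation}

\noindent\emph{Step 2: mollifying and gluing.} Let $Z^\delta$ be $P_{\delta^2}Z^0$, mollified in time at scale $\delta$. For small $\delta$ it satisfies \eqref{margin} on $I_k$, and \eqref{close} with $\epsilon_k/2$. On compact time intervals in $(0,\infty)$, as $\delta\to0$, we have $\rho^\delta\to\rho^0$ in $L\log L$ and $m^\delta\to m^0$ in $L^1$ of space-time, and $\Pi m^\delta\to\Pi m^0$ uniformly. The commutator $[\dv,\Delta]$ has order one, and
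\[
\dv P_s-P_s\dv=\int_0^sP_{s-s'}[\dv,\Delta]P_{s'}\,ds' .
\]
Fix $1<a<\frac n{n-1}$. By \eqref{smoothing}, $\LL Z^\delta\to0$ in $L^\infty_tL^a_x$ on such intervals.

Let $\eta_k>0$ be numbers to be fixed in Step 3. Choose the $\delta_k$ so small that the pair $4(\eta_k|I_k|)^{-1}(U^{\delta_{k+1}}-U^{\delta_k})$ satisfies the hypothesis of Lemma \ref{times} on $I_k$ with $L=1$, and that
\[
\|(\LL Z^\delta)_t\|_a+\|\Pi(m^\delta_t-m^0_t)\|_\infty\le\eta_k/2\qquad(t\in I_k,\ \ \delta=\delta_k,\delta_{k+1}).
\]
Let $J$ be the resulting relatively open set. Choose a smooth function $\chi_k$, increasing from $0$ to $1$, whose derivative is at most $2/|I_k|$ and is compactly supported in $J\cap\operatorname{int}I_k$. Define
\[
Z^1=(1-\chi_k)Z^{\delta_k}+\chi_kZ^{\delta_{k+1}}\quad\text{on }I_k,\qquad (r,f)=\LL Z^1 .
\]
Then $Z^1$ is smooth for $t>0$ and has mass one. With the $\delta_k$ small, it satisfies \eqref{margin}, and \eqref{close} with $\epsilon_k/2$. Its state tends weakly to $U_0$ as $t\to0$. By convexity, $1_{I_k}r/\eta_k$ is $L_0$-tame and $\|f_t\|_1\le L_0\eta_k$ on $I_k$, where $L_0$ depends only on $a$.

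\medskip\noindent\emph{Step 3: correcting.} The smooth field $Y=\Pi(m^0-m^1)$ satisfies $|Y|\le\eta_k$ on $I_k$ and $\LL(0,Y,Y,0)=(0,-\Pi f)$. Let $\omega_k$ be a partition of unity subordinate to the interiors of the intervals $I_{k-1}\cup I_k$. Apply Lemma \ref{correct} to
\[
-\omega_k\,(r,f-\Pi f)/(\eta_{k-1}+\eta_k),\qquad\text{with }I'=I_{k-2}\cup\dots\cup I_{k+1}.
\]
Rescaling, summing and adding $(0,Y,Y,0)$, we obtain a smooth $W$ with $\LL W=-(r,f)$ and
\[
W_t\in\eta_k'\mathcal B\quad\text{on }I_k,\qquad \eta'_k=C_k\sum_{|l-k|\le2}\eta_l .
\]
The constants $C_k$ do not depend on the $\eta_l$ or the $\delta_l$. Put $\hat Z=Z^1+W$ and $\lambda=\eta_k'/\beta_k$. On $I_k$,
\[
\hat Z=(1-\lambda)Z^1+\lambda\tilde Z,\qquad \tilde Z=(Z^1-\beta_kO)+\beta_k(O+W/\eta'_k)\in\C .
\]
Here $Z^1$ is interior, and $\E(\tilde Z)$ is bounded in terms of $\max_{I_k}E$. If the $\eta_l$ are small enough, $\hat Z$ is therefore strict and satisfies \eqref{close}. It starts from $U_0$ because $\|W_t\|_1\to0$ as $t\to0$. \qed

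\section{Global existence of the Langevin deformation}

For $\tau\in\R$ and $\xi\ne0$, let
\[
\Lambda(\tau,\xi)=\{(\sigma,j,m,S)\in\mathbb V:\ \tau\sigma+\langle j,\xi\rangle=0,\ \ \tau m+S\xi=0\}.
\]
This subspace has codimension $n+1$ and depends smoothly on $(\tau,\xi)$. A \emph{profile} is a smooth field $A(t,x,\theta)$ which is compactly supported in $(t,x)$ and is $1$-periodic with mean zero in $\theta$. We shall often use that, if $\nabla\varphi\ne0$, the integral over $M$ of a continuous periodic function $F(t,x,N\varphi)$ converges, as $N\to\infty$, to the integral of its mean in $\theta$. The convergence is uniform on compact time intervals.

\begin{lemma}\label{wave}
Let $A$ be a profile. Let $\varphi$ be smooth near its support, with $\nabla\varphi\ne0$ and $A\in\Lambda(\partial_t\varphi,\nabla\varphi)$. Then there are smooth solutions of $\LL W_N=0$, with no larger support in time, such that $W_N-A(t,x,N\varphi)\to0$ uniformly.
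\end{lemma}

\begin{proof}
Write $A(t,x,N\varphi)=(\sigma,j,m,S)$, and let $(r,f)$ be its image under $\LL$. The terms of order $N$ cancel, so $r$ and $f$ are profiles evaluated at $\theta=N\varphi$. The same is true of $X=r\,\partial_t\varphi\,\nabla\varphi/|\nabla\varphi|^2$ and of $\partial_tr-\dv X$. All these fields are bounded and tend weakly to zero, uniformly in $t$. With $\psi=\Delta^{-1}r$, set
\[
W_N=(\sigma,j,m,S)-\Big(\int_M\sigma,\ \nabla\psi+\Pi m,\ \nabla\psi+\Pi m,\ \mathcal Rf-(\partial_t+\kappa)\psi\,g\Big).
\]
Since $\Pi f=(\partial_t+\kappa)\Pi m$, we have $\LL W_N=0$. The correction tends to zero uniformly, because $\Pi$, $\mathcal R$, $\Delta^{-1}$, $\nabla\Delta^{-1}$ and $\Delta^{-1}\dv$ are compact from $L^a$ to $C^0$ for $a>n$.
\end{proof}

Fix a strict subsolution $Z$ and compact intervals $I,I'\subset(0,\infty)$ with $I\subset\operatorname{int}I'$. We say that strict subsolutions $Z^\nu$ \emph{approximate} $Z$ as $\nu\to0$ if the differences $Z^\nu-Z$ are uniformly bounded and supported in $I'$, and if, uniformly in $t$, $Z^\nu_t\to Z_t$ weakly and $\rho^\nu_t\to\rho_t$ in $L^2$. In this case the entropy, the energy $\E$ and the reserve converge uniformly. In the next two proofs, constants may depend on $Z,I,I'$, but not on $\nu$.

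\begin{lemma}\label{merge}
$Z$ is approximated by strict subsolutions with $\sup_{t\in I}\int_M\D(Z^\nu_t)\to0$.
\end{lemma}

\begin{proof}
The components of $Z$ over $I'\times M$, in all orthonormal frames, form a compact subset of the interior of $\C$. This set lies in the interior of the cone generated by finitely many points $\kk(u_1),\dots,\kk(u_L)$.

Given $\nu$, cover $M$ up to measure $\nu$ by finitely many disjoint balls of radius at most $\varrho$, where $\varrho\ll\nu$. On each ball $B$ use normal coordinates and the radially parallel frame. By a partition of unity, $Z=\sum a_i\kk(u_i)$ on $I'\times B$ with smooth $a_i>0$. Note that $\sum a_i=\rho$. Let $\chi$ be a cutoff supported in $I'\times B$ and equal to $1$ on $I\times B'$, where $|B\setminus B'|\le\nu|B|$. Write
\begin{equation}\label{split}
Z=\big(1-(1-\nu)\chi\big)Z+(1-\nu)\chi\sum a_i\kk(u_i).
\end{equation}
The first term has distance at least $\nu/C$ from $\partial\C$.

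We treat the pairs $i<l$ one after another. Since $n\ge2$, there is a unit vector $\xi\perp v_i-v_l$. Then
\[
\kk(u_i)-\kk(u_l)\in\Lambda(-\xi\cdot v_i,\xi).
\]
Put $\varphi=\xi\cdot(x-tv_i)$. Consider the periodic function of $\theta$ which equals $a_l$ on $[0,a_i/(a_i+a_l))$ and $-a_i$ on the rest of $[0,1)$. Mollifying it in $\theta$ and multiplying by a constant slightly less than $1$, we obtain a smooth $h(t,x,\theta)$ of mean zero with
\[
-a_i<h<a_l,\qquad \int_0^1(a_i+h)(a_l-h)\,d\theta<\nu .
\]
Apply Lemma \ref{wave} to the orthogonal projection of $(1-\nu)\chi h\,(\kk(u_i)-\kk(u_l))$ onto $\Lambda(\partial_t\varphi,\nabla\varphi)$, and add the resulting wave. In \eqref{split}, this replaces $(a_i,a_l)$ by $(a_i+h,a_l-h)$ at $\theta=N\varphi$. The error is $O(\varrho)$ on $B$, plus a term tending uniformly to zero as $N\to\infty$. For large $N$, the new coefficients satisfy $\int_Ba_ia_l<2\nu|B|$ for all $t\in I'$. Every other product of two distinct coefficients is affine in $h$, so its integral changes as little as we wish.

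After treating all pairs and all balls, we have $\int_Ba_ia_l\le3\nu|B|$ for all $i<l$. If $\varrho/\nu$ is small, the first term of \eqref{split} absorbs all the errors. So the result $Z^\nu$ is strict. It approximates $Z$, because $\sum a_i$ is unchanged and each wave tends weakly to zero. Where $\chi=1$, it is within $C(\nu+\sum_{i<l}a_ia_l)$ of one of the points $\rho\kk(u_i)$. The function $\D$ vanishes at these points and is locally Lipschitz on $\{\rho>0\}$. Hence $\int_M\D(Z^\nu_t)\le C\nu$ on $I$.
\end{proof}

The next lemma produces the potentials.

\begin{lemma}\label{walls}
$Z$ is approximated by strict subsolutions $Z^\nu$ such that $\int_M\D(Z^\nu_t)\to\int_M\D(Z_t)$ uniformly, and $\sup_{t\in I}\mathcal N_t(U^\nu,\phi^\nu)\to0$ for suitable smooth functions $\phi^\nu$.
\end{lemma}

\begin{proof}
Put $V=j/\rho$ and $u=m/\rho$. Let $\phi^0$ be a smooth solution of the linear transport equation
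\[
\partial_t\phi^0+\langle V,\nabla\phi^0\rangle=\langle V,u\rangle-\tfrac1p|u|^p-\kappa(\phi^0+\log\rho+1).
\]
Then the space-time $1$-form
\[
\alpha=u^\flat-\big(\tfrac1p|u|^p+\kappa(\phi^0+\log\rho+1)\big)dt-d\phi^0
\]
annihilates $\partial_t+V$.

By Lemma \ref{cone}(a), $\tr S-\langle V,m\rangle\ge n\kappa\rho>0$. So at each point the open cone
\[
\{\xi:\ S(\xi,\xi)>\langle V,\xi\rangle\langle m,\xi\rangle\}
\]
is nonempty. Near each point we can therefore choose $n$ first integrals of $\partial_t+V$ whose spatial gradients form a basis contained in this cone. A partition of unity gives
\[
\alpha=\sum_{e=1}^E\alpha_e\,d\varphi_e\quad\text{on }I\times M .
\]
Here each $\varphi_e$ is such a first integral on an open subset of $I'\times M$, and $\alpha_e$ is compactly supported in that subset. Let $\chi_e$ be a cutoff in the same subset, equal to $1$ on the support of $\alpha_e$. Define
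\[
w_e=S\nabla\varphi_e-\langle V,\nabla\varphi_e\rangle m,\qquad Q_e=\frac{w_e\otimes w_e}{\langle w_e,\nabla\varphi_e\rangle}\ge0 .
\]
Since $\partial_t\varphi_e=-\langle V,\nabla\varphi_e\rangle$, we have $Z-(0,0,0,Q_e)\in\Lambda(\partial_t\varphi_e,\nabla\varphi_e)$.

Let $\nu$ be small, with $(1+3\nu)^E\le2$, and put $\eta=\nu^{p+1}$. Choose smooth $1$-periodic functions $h$ and $s$ such that
\begin{gather*}
\textstyle\int_0^1h=0,\qquad \eta-1\le h\le3\nu,\qquad h=\eta-1\ \text{ on }[0,\nu],\\
s'=1\ \text{ on }[\nu,1],\qquad |s'|\le2/\nu .
\end{gather*}
Set $z_0=1$ and $z_e=z_{e-1}(1+\chi_eh(N_e\varphi_e))$, so that $\eta^E\le z_e\le2$. We apply Lemma \ref{wave} successively, with $1\ll N_1\ll\dots\ll N_E$, to the profiles $z_{e-1}\chi_eh(\theta)\,(Z-(0,0,0,Q_e))$. We also add the stress $C_1\nu\chi(t)g$, where $\chi$ is a cutoff in $I'$ equal to $1$ on the time supports of all the $\chi_e$. With $z=z_E$, the result is
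\begin{equation}\label{wall}
Z^\nu=zZ+\Big(0,0,0,\ C_1\nu\chi g-\sum_e(z_e-z_{e-1})Q_e\Big)+o(1),
\end{equation}
where $o(1)$ is as small as we wish in the uniform norm for fixed $\nu$.

Since $z_e-z_{e-1}\le6\nu$, the added stress in \eqref{wall} is nonnegative for $C_1$ large. Thus $Z^\nu$ is strict. Since $\int_0^1|h|\le6\nu$, we have $\sum_e\|z_e-z_{e-1}\|_{L^1(M)}\le C\nu$ at all times. Hence $Z^\nu$ approximates $Z$. The integrals of $\D$ converge because $\D$ is homogeneous of degree one and linear in $S$. Moreover, $m^\nu/\rho^\nu=u+o(1)$.

Now take
\[
\phi^\nu=\phi^0+\sum_eN_e^{-1}\alpha_e\,s(N_e\varphi_e).
\]
Let $\Gamma$ be the set where, for some $e$, $\alpha_e\ne0$ and $s'(N_e\varphi_e)\ne1$. On $(I\times M)\setminus\Gamma$ we have $d\phi^\nu=d\phi^0+\alpha+o(1)$. There the integrand of $\mathcal N_t(U^\nu,\phi^\nu)$ equals $\rho z|\log z|+o(1)$. On $\Gamma$ we have $z\le2\eta$ and $|d\phi^\nu|\le C/\nu$, so the integrand is at most $C\eta\nu^{-p}+\rho z|\log z|+o(1)$. Finally, $z|\log z|\le2|z-1|$ on $[0,2]$. Therefore $\mathcal N_t(U^\nu,\phi^\nu)\le C\nu$ on $I$.
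\end{proof}

\begin{proposition}\label{realize}
Let $\vartheta$ be continuous, and let $Z$ be a subsolution with $\einf_{t>s}y_Z>0$ for every $s>0$. Then there is a weak solution with the same initial state which is a generalized Langevin deformation on $(0,\infty)$, and whose energy $H$ equals its target energy at every $t>0$. Such solutions take infinitely many values at each time $t>0$.
\end{proposition}

\begin{proof}
Choose a continuous nondecreasing function $y_0\le y_Z$ which is positive on $(0,\infty)$. Apply Proposition \ref{smooth} with $E=\Theta_\rho-e^{-p\kappa t}y_0$. By lower semicontinuity and dominated convergence, for $\epsilon_k$ small we have
\[
p\kappa^2\int_{I_k}e^{p\kappa s}\big(\Ent(\rho_s)-\Ent(\hat\rho_s)\big)_+ds\le2^{-|k|-4}y_0(2^k).
\]
We may also assume that $e^{p\kappa t}\epsilon_k\le y_0(t)/4$ on $I_k$. Then $y_{\hat Z}\ge y_0/2$.

\emph{The iteration.} Fix $l_0\ge1$, put $Z^{l_0}=\hat Z$ and $\phi_{l_0}=0$, and let $J_l=[1/l,l]$. Fix a sequence of smooth test pairs on $M$ which is dense in $C^0$. For a smooth state with positive density, write $H'(U)=(\kappa\log\rho+\kappa-|u|^p/q,\ |u|^{p-2}u)$. For $l>l_0$ we construct strict subsolutions $Z^l$ and smooth functions $\phi_l$. Each $Z^l$ satisfies the hypothesis on the reserve, equals $Z^{l-1}$ outside a compact time interval in $(0,\infty)$, and has the following properties.
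\begin{enumerate}
\item[(i)] $|\Theta_{\rho^l}(t)-H(U^l_t)|+\int_M\D(Z^l_t)+\mathcal N_t(U^l,\phi_l)\le2^{-l}$ for $t\in J_l$.
\item[(ii)] $\|\rho^l_t-\rho^{l-1}_t\|_2\le2^{-l}(1+\|\phi_k\|_{C^1(J_k\times M)})^{-p}$ for all $t>0$ and all $k<l$.
\item[(iii)] $|\int_M\langle U^l_t-U^{l-1}_t,w\rangle|\le2^{-l}$ for all $t>0$, when $w$ is one of the first $l$ test pairs or $w=H'(U^k_t)$ with $k<l$.
\end{enumerate}
To obtain $Z^l$, first add a stress $e(t)g$ to $Z^{l-1}$, with $e\ge0$ smooth and compactly supported. We choose $e$ so that the reserve remains positive but becomes very small on $J_l$. Then apply Lemma \ref{merge}, and afterwards Lemma \ref{walls}, with $I=J_l$. Since $p(\E-H)=\int_M\D$, sufficiently close approximations satisfy (i)--(iii).

\emph{The limit.} From $\kappa\Ent(\rho^l_t)\le\E(Z^l_t)\le\Theta_{\rho^l}(t)$ and Gronwall's lemma, the energies are bounded on bounded time intervals, uniformly in $l$. By (iii), $U^l$ converges weakly, locally uniformly on $[0,\infty)$, to a weakly continuous curve with the given initial state. From now on we denote this curve by $U=(\rho,\rho u)$. By (ii), $\rho^l\to\rho$ in $C_{\rm loc}((0,\infty);L^2)$. Hence $\Theta_{\rho^l}\to\Theta_\rho$, and by (i), $H(U^l_t)\to\Theta_\rho(t)$ locally uniformly for $t>0$.

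Lower semicontinuity gives $H(U_t)\le\Theta_\rho(t)$. On the other hand, convexity and (iii) give
\[
H(U_t)\ge H(U^l_t)+\int_M\langle U_t-U^l_t,H'(U^l_t)\rangle\ge H(U^l_t)-2^{-l}.
\]
So $H(U_t)=\Theta_\rho(t)$ for all $t>0$. Lemma \ref{RR}, applied along sequences $t_l\to t$, shows that $U$ is strongly continuous for $t>0$ and that $U^l\to U$ strongly, locally uniformly in $t>0$. By Lemma \ref{cone}(c) and (i), $Z^l_t\to\rho_t\kk(u_t)$ in $L^1$. Thus $U$ is a weak solution.

By (ii), $\rho^{1/p}\nabla\phi_l-(\rho^l)^{1/p}\nabla\phi_l\to0$ in $L^p$, and
\[
(\rho-\rho^l)\big(c^p(\partial_t\phi_l+\tfrac1p|\nabla\phi_l|^p)+\phi_l+1\big)\to0,\qquad \rho\log\rho-\rho^l\log\rho^l\to0\quad\text{in }L^1,
\]
all locally uniformly in $t>0$. Together with (i) and the strong convergence of $U^l$, this gives $\mathcal N_t(U,\phi_l)\to0$ locally uniformly.

Finally, fix $t>0$ and let $l_0\to\infty$. The states at time $t$ of the resulting solutions converge weakly to $\hat U_t$. Their energies converge to $\Theta_{\hat\rho}(t)>H(\hat U_t)$. So they have no constant subsequence.
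\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $T_*$ and $Z$ be given by Proposition \ref{reserve}. Part (a) of that proposition gives existence and uniqueness up to time $T_*$. If $T_*<\infty$, apply Proposition \ref{realize} to $Z_{T_*+\,\cdot}$ with $\vartheta\equiv\Theta_\rho(T_*)$, and concatenate. At every $t\ne T_*$, the energy of the resulting weak solution equals its target energy started from $H(U_0)$. At these times, \eqref{target} gives \eqref{law} and Lemma \ref{RR} gives strong continuity. The inequality at $T_*$ follows by lower semicontinuity. This proves (1) and (2).

For (3), take $\vartheta(t)=H(U_0)+\min\{t,\varepsilon\}$. The same subsolution $Z$ now has $y_Z\ge\min\{t,\varepsilon\}$, so Proposition \ref{realize} applies from time zero. By \eqref{target}, the solution satisfies
\[
H(U_t)+p\kappa\int_0^tK(U_s)\,ds=H(U_0)+\int_0^{\min\{t,\varepsilon\}}e^{-p\kappa s}\,ds\qquad\text{for all }t\ge0 .
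\]
By Lemma \ref{RR} it is strongly continuous on $[0,\infty)$, and (3) follows.
\end{proof}

\section{Convergence and regularity of the Langevin deformation}

\begin{proof}[\bf Proof of Theorem \ref{limits}(1)]
We use De Giorgi's characterization of gradient flows \cite{AGS} in the manner of Sandier and Serfaty \cite{SS}. The uniqueness argument is due to Gigli \cite{Gi}. For a weakly continuous solution of $\partial_t\rho+\dv j=0$ starting from $\rho_0$, put
\[
\mathcal J_t(\rho,j)=\Ent(\rho_t)-\Ent(\rho_0)+\int_0^t\!\!\int_M\Big(\frac{|\nabla\rho|^p}{p\rho^{p-1}}+\frac{|j|^q}{q\rho^{q-1}}\Big).
\]
We claim that, whenever this is finite,
\begin{equation}\label{young}
\mathcal J_t(\rho,j)\ge\int_0^t\!\!\int_M\Big(\frac{|\nabla\rho|^p}{p\rho^{p-1}}+\frac{|j|^q}{q\rho^{q-1}}+\frac{\langle j,\nabla\rho\rangle}\rho\Big)\ge0 .
\end{equation}
Let $\vec P_s$ be the Hodge heat semigroup on vector fields. It intertwines $\nabla$ and $\dv$ with $P_s$, and $|\vec P_sX|\le e^{Cs}P_s|X|$. For the pair $(P_s\rho,\vec P_sj)$, the chain rule gives equality in the first part of \eqref{young}. By Jensen's inequality, $\limsup_{s\to0}\mathcal J_t(P_s\rho,\vec P_sj)\le\mathcal J_t(\rho,j)$. The integrand in \eqref{young} is nonnegative by Young's inequality, so Fatou's lemma proves the claim.

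By the equality case of Young's inequality, $\mathcal J_t\le0$ for all $t$ if and only if $j=-\rho|\nabla\log\rho|^{p-2}\nabla\log\rho$ and \eqref{heat} holds. There is at most one such curve. Indeed, if two of them differed at time $t$, their midpoint would have $\mathcal J_t<0$ by the strict convexity of the entropy.

Now write $m^c=\rho^cu^c$ and $j^c=\rho^cv^c$. Since $|u|^p=\frac1p|u|^p+\frac1q|v|^q$, admissibility gives
\begin{equation}\label{edi}
\Ent(\rho^c_t)+\int_0^t\!\!\int_M\Big(\frac{|m^c|^p}{p(\rho^c)^{p-1}}+\frac{|j^c|^q}{q(\rho^c)^{q-1}}\Big)\le\Ent(\rho_0)+c^p\big(K(U_0)+\varepsilon_c\big).
\end{equation}
On bounded time intervals, it follows that $\rho^c,m^c,j^c$ are equi-integrable, that $\rho^cu^c\otimes v^c$ is bounded in $L^1$, and that $\int_s^t\int_M|j^c|\le C|t-s|^{1/p}$. Along a subsequence, $\rho^c_t\to\rho_t$ weakly and locally uniformly in $t$, and $(m^c,j^c)\to(m,j)$ weakly. The momentum equation reads
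\[
m^c+\nabla\rho^c=-c^p\big(\partial_tm^c+\dv(\rho^cu^c\otimes v^c)\big),
\]
so $m=-\nabla\rho$. Lower semicontinuity in \eqref{edi} gives $\mathcal J_t(\rho,j)\le0$. Thus $\rho=\bar\rho$, and the whole family converges.

Finally, let $t_c\to t$. Comparing \eqref{edi} at time $t_c$ with the identity in \eqref{heat}, we get $\limsup\Ent(\rho^c_{t_c})\le\Ent(\bar\rho_t)$. Hence the entropies converge, and $\rho^c_{t_c}\to\bar\rho_t$ in $L^1$ by \cite{Vi}. This proves the uniform convergence.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{limits}(2)]
We use the relative energy method of Dafermos \cite{Da} and omit the index $c$. Let $\mathcal Q(t)=\int_M\mathsf b(u,\bar u)\rho$. Test the two equations in \eqref{Eul} with the $C^1$ fields $|\bar v|^q/q$ and $\bar v$. Since $\partial_t\bar v+\nabla_v\bar v=\nabla_{v-\bar v}\bar v$, we obtain
\[
\frac d{dt}\int_M\Big(\frac1q|\bar v|^q-\langle u,\bar v\rangle\Big)\rho
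=\int_M\langle\bar u-u,\nabla_{v-\bar v}\bar v\rangle\rho+\kappa\int_M\big(\langle u,\bar v\rangle-\dv\bar v\big)\rho .
\]
Admissibility gives $K(U_t)\le K(U_0)+\kappa\Ent(\rho_0)+\varepsilon_c$. By \eqref{elem} and $\mathcal Q(0)=0$,
\[
\mathcal Q(t)\le C\int_0^t\mathcal Q(s)\,ds+C(\kappa+\varepsilon_c),
\]
with $C$ independent of large $c$. Hence $\mathcal Q\le C(c^{-p}+\varepsilon_c)$ on $[0,T]$. By \eqref{elem} again, $\int_M(|u-\bar u|^p+|v-\bar v|)\rho\to0$ uniformly. Testing the continuity equation with functions transported by $\bar v$ gives
\[
W_1(\rho_t,\bar\rho_t)\le C\int_0^t\!\!\int_M|v-\bar v|\rho .
\]
Since $W_q^q\le(\operatorname{diam}M)^{q-1}W_1$, the proof is complete.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{classical}]
Let $p<2$. Away from critical points, $\Delta_p\phi_0=|\nabla\phi_0|^{p-2}\langle A,\nabla^2\phi_0\rangle$ with $A\ge(p-1)g$. This tends to $-\infty$ at a nondegenerate maximum. So $\partial_t\rho(0,\cdot)$ would be unbounded, which proves (1).

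Let $p>2$. The map $\xi\mapsto|\xi|^{p-2}\xi$ has zero derivative at the origin. At a spatial critical point of $\phi$, the first equation in \eqref{Lan} therefore gives $\partial_t\rho=0$. Differentiating the second equation then gives $\partial_t^2\phi+\kappa\partial_t\phi=0$ there. In the variable $s=1-e^{-\kappa t}$, this says that $\partial_s^2\phi=0$.

Thus $\max_M\phi$ is touched from below at each $s$ by a function whose second derivative vanishes at that point. So it is convex in $s$. At $t=0$ we have $\partial_t\phi=0$ at all critical points, so $\max_M\phi$ is nondecreasing. In the same way, $\min_M\phi$ is nonincreasing. This proves the bound on the oscillation.

Suppose that the solution were global with $1/\rho$ and $|\nabla\phi|$ bounded. By \eqref{law}, $\nabla\phi(t_i,\cdot)\to0$ in $L^p$ along some sequence $t_i\to\infty$, and hence in every $L^a$ with $a<\infty$. Morrey's inequality would give $\osc\phi(t_i,\cdot)\to0$, a contradiction.
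\end{proof}

\end{document}
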